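# Aging and causal percolation in the non-Poissonian activity driven model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the non-Poissonian activity driven (NoPAD) model, $N$ agents contact random partners after waiting times with tail exponent $\alpha<1$. Moinet, Starnini and Pastor-Satorras computed the time $T_p$ at which the integrated network percolates. This time is a lower bound on the time any process needs to reach a finite fraction of the agents. We determine the latter time rigorously, with its leading constant, for every aging time $t_a=t_a(N)$. It passes through four regimes. It is of order $(\ln N)^{(1+\alpha)/2\alpha}$ in young networks and of order $T_p\ln N$ in slightly aged ones. In older networks it stays random, first with a shifted exponential law and then with a Weibull law. We also obtain the spreading curve, the size of the aged giant component, and the behavior for strongly heterogeneous agents.

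## I. Introduction

Social contacts are intermittent, and the intervals between them are often broadly distributed [1]. When the mean interval diverges, the contact network ages, so that its properties depend on the time $t_a$ at which observation begins. A basic question is how long a signal then takes to reach a finite fraction of the population.

The NoPAD model [2], a renewal version of the activity driven model [3], isolates this effect. Building on Ref. [4], Moinet, Starnini and Pastor-Satorras [5] derived the time $T_p$ at which its integrated network acquires a giant component. They found $T_p\propto t_a^{(1-\alpha)/(1+\alpha)}$ under strong aging, and observed that a process with a shorter lifetime cannot cover a sizable part of the network. This necessary condition ignores the order of the contacts, as well as the size of the giant component.

Related work has addressed random walks in the model [6] and epidemic thresholds in bursty activity driven networks [7]. Jo *et al.* [8] solved a stationary spreading model with finite mean waiting time, in which only the active agent transmits, and noted the delay caused by the first wait of the source. Accelerated spreading in young bursty networks was observed numerically in Refs. [9,10]. Sharp thresholds for time-respecting paths are known for random graphs with independent time stamps [11], and more recently for their inhomogeneous versions [12]. They occur at mean degree of order $\ln N$. To our knowledge, no corresponding result exists for renewal contacts with infinite mean.

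Here we replace the bound of Ref. [5] by the exact asymptotic time, at all ages. The time exceeds $T_p$ by a diverging factor, yet it is reached at a mean degree much smaller than $\ln N$.

Section II defines the model and states the results. Section III collects renewal estimates, and Sec. IV gives general bounds on spreading. Sections V and VI treat young and strongly aged networks, Sec. VII treats strong heterogeneity, and Sec. VIII discusses the results.

## II. The model and its percolation times

Each agent $i$ has a parameter $c_i$, drawn independently from a law $\eta$ on $[c_0,\infty)$, with $c_0>0$. From time $0$ onwards, it activates after successive waiting times $\tau/c_i$, where the $\tau$ are independent with density $\psi$. At each activation it contacts a *target* chosen uniformly among the other $N-1$ agents.

We assume that the renewal density $u=\sum_{j\ge1}\psi^{*j}$ satisfies, for some $0<\alpha<1$,

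$$
u(s)\le Cs^{\alpha-1}\quad(s>0),\qquad u(s)\sim \frac{s^{\alpha-1}}{\Gamma(\alpha)}\quad(s\to\infty). \tag{1}
$$

By Karamata's Tauberian theorem [13], $U(s)=\int_0^su\sim s^\alpha/\Gamma(1+\alpha)$ is equivalent to $\mathbb P(\tau>s)\sim s^{-\alpha}/\Gamma(1-\alpha)$.

The law used in Ref. [5], $\mathbb P(\tau>s)=[1+\Gamma(1-\alpha)^{1/\alpha}s]^{-\alpha}$, satisfies Eq. (1). Indeed, its failure rate is decreasing, so $U$ is concave [14]. Then $u(s)\le U(s)/s$, and the monotone density theorem [13] gives the asymptotics.

Write $u_c(s)=cu(cs)$ and $\mu_k=\langle c^{k\alpha}\rangle$. We always assume $\mu_1<\infty$, so the mean activation rate is

$$
\nu(s)=\langle u_c(s)\rangle\sim\mu_1s^{\alpha-1}/\Gamma(\alpha).
$$

For the power law $\eta(c)\propto c^{-1-\beta}$ of Ref. [5], $\mu_k$ is finite exactly when $\beta>k\alpha$.

At time $t_a$ one fixed agent, the *source*, is informed. Every later contact involving an informed agent informs both participants. The informed agents are thus those reachable by time-respecting paths, and no process started at the source and carried by the contacts can reach any others. We use the following notation:

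- $n(s)$ is the number of informed agents at time $s$, and $\rho(t)=n(t_a+t)/N$.
- $T_\varepsilon=\inf\{t:\rho(t)\ge\varepsilon\}$, for fixed $0<\varepsilon<1$, is the *causal percolation time*.
- $A(t)$ is the number of activations in $(t_a,t_a+t]$ divided by $N$. It is a global version of the activity clocks of Ref. [15].

For $\mu_2<\infty$, put $\xi=2\alpha/(1+\alpha)$ and

$$
\lambda(s)=\left[\frac{\mu_2s^{\alpha-1}}{\Gamma(\alpha)}\right]^{\frac1{1+\alpha}},\qquad \Phi(s)=\int_0^s\lambda=\frac{s\lambda(s)}{\xi}. \tag{2}
$$

The rate $\lambda$ has a simple heuristic origin. An informed agent is contacted at rate $\nu$. The caller has just had a renewal, its parameter is biased by $c^\alpha$, and it makes about $U(cx)$ further contacts within time $x$. Growth at rate $\lambda$ therefore requires $(\nu/\lambda)(\mu_2/\mu_1)\lambda^{-\alpha}=1$.

Define $T_*$ by $\Phi(t_a+T_*)-\Phi(t_a)=\ln N$, and let $\theta_N$ be the mean of $A(T_*)$:

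$$
T_*=\Big[t_a^{\xi}+\xi\big(\Gamma(\alpha)/\mu_2\big)^{\frac1{1+\alpha}}\ln N\Big]^{1/\xi}-t_a,\qquad \theta_N=\int_{t_a}^{t_a+T_*}\nu . \tag{3}
$$

Below, $\mathcal E$ denotes an exponential variable of mean one.

**Theorem 1.** *Let $\mu_2<\infty$, and let $t_a(N)\ge0$ be any sequence for which $\theta_N\to\theta\in[0,\infty]$. There is a random onset time $S$ such that, in probability,*

$$
\sup_{t\ge0}\Big|\rho(t)-\big(1-e^{-[A(t)-A(S)]_+}\big)\Big|\to0. \tag{4}
$$

*If $\theta=\infty$, then $S/T_*$ and $T_\varepsilon/T_*$ tend to $1$ in probability. If $\theta<\infty$, then $A(S)\to\theta+\mathcal E$ in law.*

The strong-aging threshold of Ref. [5] can be written as

$$
T_p=[\Gamma(2+\alpha)/2]^{1/(1+\alpha)}/\lambda(t_a).
$$

Introduce the three ages

$$
t_1=(\ln N)^{\frac{1+\alpha}{2\alpha}},\qquad t_2=(\ln N)^{\frac{1+\alpha}{\alpha(1-\alpha)}},\qquad t_3=N^{\frac1{\alpha(1-\alpha)}}.
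$$

We will deduce the following asymptotic laws.

| Aging time | Causal percolation time $T_\varepsilon$ |
|---|---|
| $t_a\ll t_1$ | $[\Gamma(\alpha)/\mu_2]^{1/2\alpha}\,(\xi\ln N)^{(1+\alpha)/2\alpha}$ |
| $t_1\ll t_a\ll t_2$ | $[2/\Gamma(2+\alpha)]^{1/(1+\alpha)}\;T_p\ln N$ |
| $t_2\ll t_a\ll t_3$ | $\Gamma(\alpha)\mu_1^{-1}\,t_a^{1-\alpha}\,[\mathcal E-\ln(1-\varepsilon)]$ |
| $t_a\gg t_3$ | $t_a\,[\Gamma(\alpha)\Gamma(2-\alpha)\,\mathcal E/N]^{1/(1-\alpha)}$ |

Theorem 1 also covers the crossovers between these regimes. Two further results complete the picture.

**Theorem 2.** *Let $t_a\to\infty$. The fraction of agents in the largest component of the network integrated over $(t_a,t_a+t]$ differs from $1-e^{-A(t)}$ by a quantity that tends to zero in probability, uniformly in $t$.*

**Theorem 3.** *Let $\eta(c)\propto c^{-1-\beta}$ with $\alpha<\beta<2\alpha$. If $t_a$ is bounded, then $T_\varepsilon$ is bounded in probability. If $t_a\to\infty$, the conclusions of Theorem 1 hold with $\theta=0$.*

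Throughout, $C$ and $\kappa$ are positive constants independent of $N$. "With high probability" (w.h.p.) means with probability tending to one, and $O_P$, $o_P$ denote orders in probability. We pass to subsequences freely. Given the parameters and all activation times, the targets are independent, and we reveal them in chronological order.

## III. Activation statistics

Consider a window $W=(s,s+x]$. Let $r$ be the number of activations of one agent in $W$, $D$ the total number of activations, and $H$ the number of active agents. Put $Q=N[x/(s+x)]^{1-\alpha}$. The following estimates are of a standard kind in aging renewal theory [16].

**Lemma 1.**

(a) *$\mathbb EH\le CQ$. If $x\to\infty$ and $x/s\to0$, then*
$$\mathbb P(r>0)\sim \frac{(x/s)^{1-\alpha}}{\Gamma(\alpha)\Gamma(2-\alpha)}.$$

(b) *For $q=2,3$,*
$$\mathbb E[r^q\mid c]\le Cc^\alpha x(s+x)^{\alpha-1}[1+(cx)^\alpha]^{q-1}.$$

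(c) *Let $x\to\infty$. Then $\mathbb ED=N\int_W\nu\asymp Qx^\alpha$, and $D/\mathbb ED\to1$ in probability if $Q\to\infty$. If $\mu_2<\infty$, then $\operatorname{Var}D\le C(\mathbb ED)^2/Q$.*

*Proof.* Decomposing over the last activation in $W$ gives

$$
\mathbb P(r>0\mid c)=\int_Wu_c(y)\,\mathbb P\big(\tau>c(s+x-y)\big)\,dy .
$$

The powers of $c$ cancel, both in the bounds and in the asymptotics. This proves (a), with the trivial bound $H\le N$ used for $x>s$.

The $q$th factorial moment of $r$ is the integral of $q!\,u_c(y_1)\prod_j u_c(y_{j+1}-y_j)$ over ordered points of $W$. It is at most $q!\,\mathbb E[r\mid c]\,U(cx)^{q-1}$. Together with $\int_Wy^{\alpha-1}dy\le x(s+x)^{\alpha-1}/\alpha$, this proves (b).

The mean in (c) follows from Eq. (1), and the variance bound follows from (b). If $\mu_2=\infty$, apply that bound to the agents with $c\le\bar c$. The other agents contribute at most a fraction $C\langle c^\alpha;c>\bar c\rangle$ of the mean, which vanishes as $\bar c\to\infty$. ∎

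## IV. General form of the spreading process

### A. Upper bound on the growth

**Proposition 2.** *Let $\mu_2<\infty$ and $\gamma>1$. Uniformly in $N$ and $0\le s_0\le s$, the mean number of agents reachable from the source through contacts in $(s_0,s]$ is at most $Ce^{\gamma[\Phi(s)-\Phi(s_0)]}$.*

*Proof.* We count time-respecting paths through distinct agents. A path of $j$ contacts has at most $(N-1)^j$ choices of agents, and its targets are correct with probability $(N-1)^{-j}$.

Each contact is initiated by one of its two ends, and distinct agents activate independently. An agent that initiates one contact of the path, at time $y$, contributes the density $\nu(y)$. An agent that initiates two, at times $y<y'$, contributes $\langle u_c(y)u_c(y'-y)\rangle$.

The path therefore splits into single contacts, each with at most two choices of initiator, and consecutive pairs. Summing over the last piece bounds the mean by the minimal solution of

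$$
f(s)=1+\int_{s_0}^sG(y,s)f(y)\,dy,\qquad G(y,s)=2\nu(y)+\big\langle u_c(y)\,U(c(s-y))\big\rangle .
$$

We have $G\le Cy^{\alpha-1}[1+(s-y)^\alpha]$ everywhere. By iteration, $f$ is bounded on bounded intervals, uniformly in $s_0$. For any $\delta>0$ and large $y$, Eq. (1) gives the sharper bound

$$
G(y,s)\le y^{\alpha-1}\left[C_\delta+\frac{(1+\delta)\mu_2(s-y)^\alpha}{\Gamma(\alpha)\Gamma(1+\alpha)}\right].
$$

Let $q(s)=\int_0^sG(y,s)e^{-\gamma[\Phi(s)-\Phi(y)]}dy$. By concavity, $\Phi(s)-\Phi(y)\ge\lambda(s)(s-y)$. The range $y\le(1-\delta)s$ thus contributes $O(s^{2\alpha}e^{-\gamma\delta s\lambda(s)})\to0$. The remaining range contributes at most

$$
[(1-\delta)s]^{\alpha-1}\left[\frac{C_\delta}{\gamma\lambda(s)}+\frac{(1+\delta)\mu_2}{\Gamma(\alpha)(\gamma\lambda(s))^{1+\alpha}}\right]\longrightarrow\frac{(1+\delta)(1-\delta)^{\alpha-1}}{\gamma^{1+\alpha}} .
$$

Hence $q(s)\le\bar q<1$ for all large $s$. The running supremum $M$ of $f(s)e^{-\gamma[\Phi(s)-\Phi(s_0)]}$ then satisfies $M\le\max(C,1+\bar qM)$, so it is bounded. ∎

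### B. Lower bound on the growth

The informed set is correlated with the renewal processes. We remove this dependence by testing each contact against a set of deterministic size.

Let $J_0,\dots,J_{L-1}$ be consecutive deterministic intervals after $t_a$. Let $n_k$ be the informed count at the start of $J_k$, and $n_L$ the count at the end of $J_{L-1}$. Fix $0<\delta\le1/6$, an integer $R\ge1$, and positive integers $b_k$ with

$$
\delta b_k\le\Delta_k:=b_{k+1}-b_k\le2b_k .
$$

For each $R\le k<L$, choose a set $\mathcal C_k$ of parameters. In formulas concerning step $k$, $r_j$ denotes the number of activations of an agent in $J_j$ if $c\in\mathcal C_k$, and zero otherwise.

**Lemma 3.** *Suppose that, for $R\le k<L$,*

$$
\sum_{j=k-R}^{k-1}b_j\,\mathbb E[r_jr_k]\ge(1+4\delta)\Delta_k,\qquad \mathbb E\Big(\sum_{j=k-R}^kr_j\Big)^3\le z_k, \tag{5}
$$

*where $1\le z_k\le\delta^2N/b_k$. Then*

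$$
\mathbb P(n_0\ge b_R,\ n_L<b_L)\le C_\delta\sum_{k=R}^{L-1}z_k/b_k .
$$

*Proof.* Just before revealing the target of an activation in $J_j$, select $b_j$ agents other than the activating one. If that agent is uninformed and $n_j\ge b_j$, select informed agents. Otherwise select arbitrarily. Call the activation *marked* if its target is among those selected.

Whatever the past, a mark has probability $p_j=b_j/(N-1)$. Thus, given the activation times, the marks are independent with these probabilities. In particular, the marked activation histories of different agents are independent and identically distributed. Moreover, if $n_j\ge b_j$, an agent with a mark in $J_j$ is informed from then on.

Let $X_k$ count the activations in $J_k$ of agents that have $c\in\mathcal C_k$ and a mark in the preceding $R$ intervals. Put $Y=\sum_{j=k-R}^{k-1}p_jr_j$. Given the activation times, such a mark exists with probability between $Y-Y^2/2$ and $Y$. Therefore

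$$
\mathbb EX_k\ge(1+4\delta)\Delta_k-\tfrac12Np_k^2z_k\ge(1+3\delta)\Delta_k,
$$

$$
\operatorname{Var}X_k\le N\,\mathbb E[r_k^2Y]\le2b_kz_k .
$$

By Chebyshev's inequality, $X_k\ge(1+2\delta)\Delta_k$ except with probability $C_\delta z_k/b_k$.

Suppose that this holds and that $n_j\ge b_j$ for all $j\le k$. The $X_k$ activations are then made by informed agents, and they are identified before their targets are revealed. Until the count reaches $b_{k+1}$, each informs a new agent with conditional probability at least $1-b_{k+1}/N\ge1-3\delta^2$.

Since $(1+2\delta)(1-3\delta^2)\ge1+\delta$, comparison with a binomial variable gives $n_{k+1}\ge b_{k+1}$, except with probability $C_\delta/b_k$. Finally, $n_0\ge b_R$ implies $n_j\ge b_j$ for all $j\le R$. A union bound over $k$ completes the proof. ∎

**Proposition 4.** *Let $\mu_2<\infty$ and $\gamma>1$. Suppose that $s_0\ge t_a$, $s_0\to\infty$ and $m\lambda(s_0)^\alpha\to\infty$. Define $s'$ by $\Phi(s')-\Phi(s_0)=\gamma\ln N$. Then, for some $\kappa>0$,*

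$$
\mathbb P\big(n(s_0)\ge m,\ n(s')<\kappa N\lambda(s')^\alpha\big)\to0 .
$$

*Proof.* Fix $g\in(1/\gamma,1)$ and a small $h>0$. Take

$$
J_k=(s_k,s_{k+1}],\qquad s_{k+1}=s_k+h/\lambda(s_k),\qquad b_k=\big\lceil \tfrac m2e^{gh(k-R)}\big\rceil,\qquad \mathcal C_k=[c_0,\bar c].
$$

As $s\lambda(s)\to\infty$, we have $s_{k+1}/s_k\to1$ uniformly in $k$. The interval lengths also diverge. Put $\bar\mu_2=\langle c^{2\alpha};c\le\bar c\rangle$. For $1\le d\le R$, Eqs. (1) and (2) give

$$
\mathbb E[r_{k-d}r_k]=\int_{J_{k-d}}\!\int_{J_k}\big\langle u_c(y)u_c(y'-y);c\le\bar c\big\rangle\,dy'dy
\ge(1-o(1))\frac{\bar\mu_2}{\mu_2}\frac{h^{1+\alpha}(d+1)^{\alpha-1}}{\Gamma(\alpha)} .
$$

The first condition in Eq. (5) thus holds, for small $\delta$ and large $N$, provided that

$$
\frac{\bar\mu_2}{\mu_2}\sum_{d=1}^R h\,\frac{[h(d+1)]^{\alpha-1}e^{-ghd}}{\Gamma(\alpha)}>\frac{e^{gh}-1}{h}.
$$

Let $\bar c,R\to\infty$ and then $h\to0$. The left side tends to $g^{-\alpha}$ and the right side to $g$. Since $g<1$, the inequality holds for some fixed $\bar c$, $R$ and $h$.

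Lemma 1(b) gives the second condition with $z_k=C\lambda(s_k)^{-\alpha}$. Since $z_{k+1}/z_k\to1$, we have $\sum_kz_k/b_k\le Cz_0/b_0\to0$.

Let $L$ be the first $k$ with $z_kb_k>\delta^2N$. Then $b_L\ge\kappa N\lambda(s_L)^\alpha$ and $L\le1+(\ln N)/(gh)$. By concavity, $\Phi(s_L)-\Phi(s_0)\le hL<\gamma\ln N$, so $s_L\le s'$. If $L\le R$, the claim is immediate from $b_R\le m$. Otherwise it follows from Lemma 3. ∎

### C. Seeding and saturation

Condition on the activation times, and consider a block of consecutive activations after $t_a$, made by $H$ agents. Let $m\le N/4$. Call an activation *good* if its agent is not the source and activates at least $2m$ more times within the block.

**Lemma 5.** *Apart from those of the source, at most $2mH$ activations of the block are not good. The probability that a good activation targets the source, and that fewer than $m$ agents are informed at the end of the block, is $O(1/m)$.*

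*Proof.* The first claim follows by discarding the last $2m$ activations of each agent. For the second, consider the first good activation that targets the source. Its agent is informed from then on. Each of its next $2m$ activations informs a new agent with probability at least $3/4$, until $m$ agents are informed. Chebyshev's inequality for a binomial variable gives the bound. ∎

**Lemma 6.** *Let $p\to0$ with $Np\to\infty$, and let $S$ be the first time at which $\rho\ge p$. Suppose that, for every fixed $K$, the $KN$ activations following $S$ are made by $H=o_P(Np)$ agents. Then Eq. (4) holds.*

*Proof.* Up to time $S$, we have $\rho\le p+1/N\to0$. Call a later activation *idle* if its agent is uninformed. An idle activation informs its agent with conditional probability at least $p$. The conditional mean number of idle activations among the $KN$ is therefore at most $H/p=o_P(N)$.

Every target of a non-idle activation is informed. Conversely, every newly informed agent is a target or one of the $H$ active agents. The informed count thus equals the number of distinct targets since $S$, up to $o_P(N)$.

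After $yN$ activations, that number has conditional mean $N(1-e^{-y})+o_P(N)$. Its variance is $O(N)$, because changing one target alters it by at most one. Monotonicity in $y$ makes the convergence uniform on $[0,K]$. Letting $K\to\infty$ proves Eq. (4). ∎

## V. Non-aged and slightly aged networks

Put $s_*=t_a+T_*$. Since $\Phi$ is concave and $\Phi(s)/s$ is decreasing,

$$
T_*\lambda(s_*)\le\ln N\le T_*\lambda(s_*)/\xi .
$$

It follows that

$$
\theta_N\asymp T_*\nu(s_*)\asymp s_*^{-\alpha(1-\alpha)/(1+\alpha)}\ln N,\qquad s_*\asymp t_a+t_1. \tag{6}
$$

Hence $\theta=\infty$ exactly when $t_a\ll t_2$. We now prove Theorem 1 in this case.

Write $\nu=\nu(s_*)$ and $\lambda=\lambda(s_*)$. Let $S$ be the first time at which $\rho\ge p$, where

$$
p=(\nu\lambda)^{\alpha/2}. \tag{7}
$$

Since $\nu\asymp\lambda^{1+\alpha}$, we have $\nu^\alpha\ll p\ll\lambda^\alpha$. Both $s_*$ and $1/p$ are bounded by powers of $\ln N$.

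Along a subsequence, $t_a/T_*\to x_0\in[0,\infty]$. Then

$$
\frac{\Phi(t_a+yT_*)-\Phi(t_a)}{\ln N}\to F(y)=\frac{(x_0+y)^\xi-x_0^\xi}{(x_0+1)^\xi-x_0^\xi},
$$

with $F(y)=y$ if $x_0=\infty$. The function $F$ is continuous and strictly increasing, with $F(0)=0$ and $F(1)=1$.

*Lower bound on $S$.* Fix $\delta>0$, and choose $\gamma>1$ with $\gamma F(1-\delta)<1$. Proposition 2 gives $\mathbb E\,n(t_a+(1-\delta)T_*)=o(Np)$. Hence $S\ge(1-\delta)T_*$ w.h.p.

*Upper bound on $S$.* Take as a block all activations in $(t_a,s_0]$, where $s_0=t_a+\delta T_*$. By Lemma 1, their number satisfies $D\asymp N\theta_N\gg N$ w.h.p., and $H=O_P(DT_*^{-\alpha})$.

Choose $m=\lceil(T_*/\lambda)^{\alpha/2}\rceil$. Since $T_*\lambda\asymp\ln N$, we have $mH=o_P(D)$ and $m\lambda(s_0)^\alpha\to\infty$. By symmetry among the agents, the source makes $o_P(D)$ of the activations. At least $D/2$ activations are therefore good, and w.h.p. one of them targets the source. Lemma 5 gives $n(s_0)\ge m$ w.h.p.

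Proposition 4 now shows that $\rho$ exceeds $\kappa\lambda^\alpha\gg p$ by the time $[F^{-1}(F(\delta)+\gamma)+o(1)]\,T_*$. Letting $\delta\to0$ and $\gamma\to1$ proves $S/T_*\to1$.

*Saturation.* Cover $[t_a+T_*/2,\,t_a+2T_*]$ by $O(\ln N)$ consecutive windows of length $1/\nu=o(T_*)$. In each window, $Q\asymp N\nu^\alpha$, which is at least $N$ divided by a power of $\ln N$.

By Lemma 1, Chebyshev's inequality and a union bound, w.h.p. every window contains at least $\kappa N$ activations and at most $CN\nu^\alpha$ active agents. The $KN$ activations after $S$ thus take time $O(1/\nu)$ and involve $o(Np)$ agents. Lemma 6 gives Eq. (4), and with it $T_\varepsilon-S=o_P(T_*)$.

This proves Theorem 1 for $\theta=\infty$. Expanding Eq. (3) for $t_a\ll t_1$ and for $t_a\gg t_1$ gives the first two rows of the table.

## VI. Strong aging effects

In this section $t_a\to\infty$, $\nu=\nu(t_a)$, and $H$ is the number of agents that make the first $KN$ activations, for a fixed $K$. Along subsequences there are two cases.

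**Case I: $N\nu^\alpha\to\infty$**, that is, $t_a\ll t_3$. A window of length $y/\nu=o(t_a)$ has $Q\asymp N\nu^\alpha$. Lemma 1 and monotonicity give

$$
A(y/\nu)\to y\ \text{ locally uniformly in probability},\qquad H=O_P(N\nu^\alpha). \tag{8}
$$

**Case II: $N\nu^\alpha$ is bounded.** The window of length $x=t_aN^{-3/(4-4\alpha)}$ has $Q\asymp N^{1/4}$. Since $t_a\ge\kappa t_3$, it also has $x^\alpha\ge\kappa N$. By Lemma 1, it contains more than $KN$ activations w.h.p., so $H=O_P(N^{1/4})$.

In both cases $H=o_P(N)$.

### A. Size of the giant component

To prove Theorem 2, fix $y>0$ and $0<\delta<\min(y/3,1/4)$. Consider the first $\lfloor yN\rfloor$ activations, and condition on their times and agents.

Split the active agents into two groups, each making at least $\delta N$ of these activations. By Hoeffding's inequality, the first group has at least $\delta N/2$ distinct targets, except with probability $e^{-\kappa N}$. The second group then avoids all these targets with probability at most $e^{-\kappa N}$. There are at most $2^H=e^{o_P(N)}$ splits. Hence, w.h.p., the two groups of every such split share a target.

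Consequently one component carries all but $\delta N$ of the activations. Otherwise, since $y>3\delta$, the components could be arranged into two groups as above.

This component contains all but $\delta N$ of the distinct targets, whose number is $N(1-e^{-y})+o_P(N)$. Conversely, every nontrivial component consists of targets and active agents. Letting $\delta\to0$ and using monotonicity in $y$ proves Theorem 2. ∎

In Case I, the giant component therefore holds a fraction $\varepsilon$ of the agents only at time $-\nu^{-1}\ln(1-\varepsilon)\asymp t_a^{1-\alpha}$. At all times of order $T_p$, its relative size vanishes.

### B. The spreading curve

We now prove Theorem 1 for $\theta<\infty$. Write $\lambda=\lambda(t_a)$. By Eqs. (3) and (6),

$$
t_a\to\infty,\qquad T_*\sim\lambda^{-1}\ln N=o(t_a),\qquad \nu T_*\to\theta .
$$

In Case II, necessarily $\theta=0$.

Define $p$ by Eq. (7) in Case I, and put $p=N^{-1/2}$ in Case II. Let $m=\lceil1/p\rceil$, and let $S$ be the first time at which $\rho\ge p$. In both cases $Np\to\infty$ and $H=o_P(Np)$, so $mH=o_P(N)$.

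*First contact.* Let $t_a+\sigma$ be the first time after $t_a$ at which the source is a target. Since $H=o_P(N)$, symmetry shows that w.h.p. the source makes none of the first $KN$ activations. On that event, each of them targets the source independently with probability $1/(N-1)$. As $K$ is arbitrary, $A(\sigma)\to\mathcal E$ in law, and w.h.p. the source has no earlier contact. In particular, $S\ge\sigma$ w.h.p.

*Seeding.* Divide the first $KN$ activations into blocks of about $\delta N$. Only $O(mH)=o_P(N)$ of them are not good, so w.h.p. none of those targets the source. By Lemma 5, w.h.p. $m$ agents are informed by the time the clock $A$ reads $A(\sigma)+\delta+o(1)$.

In Case II we have $m\ge Np$, so this already proves $A(S)=A(\sigma)+o_P(1)$.

*Growth in Case I.* Use the grid of observation times $j\delta/\nu$, $j\ge0$. Since $\nu\sigma$ is bounded in probability, only a bounded number of grid points matter. Propositions 2 and 4 can therefore be applied at all of them simultaneously.

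By Eq. (8), w.h.p. $m$ agents are informed at some grid point before $\sigma+3\delta/\nu$. Also $m\lambda^\alpha\to\infty$. By Proposition 4, $\rho$ exceeds $\kappa\lambda^\alpha\gg p$ within a further time $(\gamma\theta+o(1))/\nu$. Thus, w.h.p.,

$$
\nu S\le\nu\sigma+3\delta+\gamma\theta+o(1).
$$

If $\theta=0$, the matching lower bound is $S\ge\sigma$. If $\theta>0$, then $t_a\asymp t_2$, and $1/p$ is bounded by a power of $\ln N$. All transmissions occur after the last grid point preceding $\sigma$. Proposition 2, applied with $\gamma(1-\delta)<1$, shows that only $o_P(Np)$ agents are reached within a time $(1-\delta)T_*$ of that point. Thus, w.h.p.,

$$
\nu S\ge\nu\sigma-\delta+(1-\delta)\theta-o(1).
$$

Letting $\delta\to0$ and $\gamma\to1$, and using Eq. (8), we obtain $A(S)=A(\sigma)+\theta+o_P(1)$.

In both cases $A(S)$ is bounded in probability, and $H=o_P(Np)$ for every $K$. Lemma 6 therefore gives Eq. (4). This completes the proof of Theorem 1. ∎

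### C. The percolation time

For $\theta<\infty$, Theorem 1 yields

$$
A(T_\varepsilon)\to\theta+\mathcal E-\ln(1-\varepsilon)\quad\text{in law}. \tag{9}
$$

In Case I, Eq. (8) allows us to replace $A(T_\varepsilon)$ by $\nu T_\varepsilon$. This gives the third row of the table, as well as the crossover at $t_a\asymp t_2$.

For $t_a\gg t_3$, put $x_N=t_a[\Gamma(\alpha)\Gamma(2-\alpha)/N]^{1/(1-\alpha)}$, so that $N^{1/\alpha}\ll x_N\ll t_a$. Let $\sigma_0$ be the wait from $t_a$ until the first activation of any agent. Lemma 1(a) gives

$$
\mathbb P(\sigma_0>yx_N)\to e^{-y^{1-\alpha}}.
$$

The agent that activates first starts its renewal process afresh. It makes $KN$ further activations in time $O_P(N^{1/\alpha})$, because $\mathbb P(\tau>s)\le Cs^{-\alpha}$. By Eq. (9), $T_\varepsilon=\sigma_0+o_P(x_N)$. This is the fourth row.

## VII. Strongly heterogeneous agents

Let $\eta(c)\propto c^{-1-\beta}$ with $\alpha<\beta<2\alpha$. Successive doublings of the informed set can now use faster and faster agents, and their durations are summable. This resembles explosion in first-passage percolation with infinite-variance degrees [17].

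**Proposition 7.** *Put $\Lambda=s^{-(1-\alpha)/(1+\alpha)}$. For all sufficiently large $s\ge t_a$ and $w$, uniformly in $N$,*

$$
\mathbb P\big(n(s)\ge4w\Lambda^{-\alpha},\ n(s+1/\Lambda)<N\Lambda^\alpha/w\big)\le Cw^{-1/2}.
$$

*Proof.* We apply Lemma 3 with $R=1$, $\delta=1/6$ and $b_k=2^k\lceil w\Lambda^{-\alpha}\rceil$. Let $L$ be the first $k$ with $b_k\ge N\Lambda^\alpha/w$. The case $L\le1$ is immediate.

For $k<L$, put $w_k=\Lambda^\alpha\min(b_k,N/b_k)\ge w$. This is the minimum of a doubling and a halving sequence, so $\sum_kw_k^{-a}\le C_aw^{-a}$ for every $a>0$.

Start the intervals at $s$, give $J_k$ the length $\ell_k$, and take $\mathcal C_k=[\bar c_k,2\bar c_k]$, where

$$
\ell_k=\frac{Mw_k^{-\omega}}{\Lambda},\qquad \bar c_k=\frac{w_k^{\omega+1/(2\alpha)}}{M},\qquad \omega=\frac{2\alpha-\beta}{2\alpha(1+\beta-\alpha)}>0 .
$$

For fixed $M$ and large $w$, the total length is at most $1/\Lambda\le s$, and $\bar c_k\ge c_0$. Adjacent lengths are comparable, and $(\bar c_k\ell_k)^\alpha=\Lambda^{-\alpha}w_k^{1/2}$ is large. Equation (1) therefore gives

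$$
\mathbb E[r_{k-1}r_k]\ge\kappa\, s^{\alpha-1}\ell_k^{1+\alpha}\,\bar c_k^{\,2\alpha-\beta}=\kappa M^{1+\beta-\alpha},
$$

with $\kappa$ independent of $M$. Choose $M$ so that the right side is at least $4$. The first condition in Eq. (5) then holds.

Lemma 1(b) gives the second condition with $z_k=C\Lambda^{-\alpha}w_k^{1/2}$. Both $z_k/b_k$ and $z_kb_k/N$ are at most $Cw_k^{-1/2}$, so Lemma 3 proves the claim. ∎

*Proof of Theorem 3.* Suppose first that $t_a\to\infty$. Repeat Sec. VI B with $\lambda$ replaced by $\Lambda(t_a)$, and with Proposition 7 in place of Proposition 4. Since $m\Lambda^\alpha\to\infty$ and $p\ll\Lambda^\alpha$, we can let $w\to\infty$ slowly enough for the proposition to take the count from $m$ to $Np$. This takes time $O(1/\Lambda)=o(1/\nu)$. The lower bound needed is only $S\ge\sigma$. We obtain the conclusions of Theorem 1 with $\theta=0$.

Suppose next that $t_a$ is bounded, and fix a large $x$. W.h.p., the window $(t_a,t_a+x]$ contains at least $\kappa x^\alpha N$ activations, made by at most $N$ agents. Lemma 5, with $m=\lfloor\kappa x^\alpha/8\rfloor$, gives $n(t_a+x)\ge m$ except with probability $O(x^{-\alpha})+o(1)$.

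Apply Proposition 7 at $s=t_a+x$ with $w=m\Lambda^\alpha/4\asymp x^{\alpha\xi}$. By time $2s$, a fraction $p=\Lambda^\alpha/w$ is informed, and this fraction is bounded below independently of $N$. The failure probability tends to zero when $N\to\infty$ and then $x\to\infty$.

From then on, the mean number of idle activations is at most $N/p$. Before $T_\varepsilon$, each non-idle activation informs a new agent with probability at least $1-\varepsilon$. Only $O_P(N)$ further activations are therefore needed. For fixed $t$, $A(t)$ concentrates around its mean, and that mean diverges with $t$. Hence $T_\varepsilon=O_P(1)$. ∎

## VIII. Discussion

The threshold $T_p$ of Ref. [5] remains the basic time scale of the aged network. Up to an explicit constant, it is the e-folding time $1/\lambda$ of the informed set. Reaching a finite fraction of the agents requires $\ln N$ such periods. It also requires a wait of order $t_a^{1-\alpha}$, during which the source is first contacted and the inactive majority is reached. The two contributions balance at $t_a\asymp t_2$, where the transition ceases to be sharp. Beyond $t_3$, the time is set by the first agent to wake up.

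The exponent $(1+\alpha)/2\alpha$ is caused by burstiness, and not just by the decay of the mean activity. To see this, replace each renewal process by a Poisson process with the same intensity $u_c(s)$. In the path count of Proposition 2, every contact then has weight at most $Cy^{\alpha-1}$, so $\mathbb E\,n(s)\le e^{Cs^\alpha}$. For $t_a=0$, this reference model needs a time of order at least $(\ln N)^{1/\alpha}$. The NoPAD network is faster by at least a factor of order $(\ln N)^{(1-\alpha)/2\alpha}$.

Two questions remain open. We have not treated the power laws with $\beta=2\alpha$ or $\beta\le\alpha$. For $t_a\ll t_2$, we have located the onset time only to leading order, and its corrections and fluctuations are still to be determined.
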